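\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Convex Intruders and Yang--Lee Zeros in ``Small'' Systems\\
-- Sharp Bounds at Finite Size --}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Phase transitions of finite systems are diagnosed either by the curvature of the micro-canonical entropy or by the complex zeros of the partition function. Gross proposed that a non-positive curvature determinant leads to Yang--Lee singularities in the thermodynamic limit. We prove quantitative forms of this connection {\em for each finite system, with no assumption on its interactions}. Let the entropy be measured with Gaussian resolution $\sigma$. For a bounded energy spectrum, a curvature $\kappa>0$ forces a zero within $\pi/(2\sigma^2\sqrt\kappa)$ of the real axis, and the constant $\pi/2$ is optimal. If the zeros stay a distance $\delta$ from the axis and $\sigma\ge\pi/\delta$, we find the {\em exact} supremum of the curvature. It is a quotient of theta series, the value for equally spaced levels. For several conserved quantities, a local zero-free region makes the curvature matrix equal to minus the inverse covariance, up to a relative error $O(1/\sigma\delta)$ and an additive error with the optimal exponent $e^{-2\sigma^2\delta^2}$. In particular a convex intruder on the scale of the system size $N$ forces a zero within $O(1/N)$ of the conjugate temperature and chemical potential.
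\end{abstract}

\section{Boltzmann's entropy at finite resolution}

Yang and Lee \cite{YL} and Fisher \cite{Fisher} recognize a phase transition by zeros of the partition function that approach the real axis as the system grows. Gross \cite{Gross,GV} proposed to recognize it in one finite system, from the curvature matrix of the entropy $S(E,N)$. In his classification a positive determinant marks a single phase and a negative one marks phase separation. Every region with $\det\le0$ should give rise to Yang--Lee singularities. He illustrated this on a Potts lattice gas of $50\times50$ sites. We turn the last assertion into inequalities that hold {\em before any limit is taken}.

Let $X\in\R^d$ collect the conserved quantities, for instance $X=(E,N)$, in fixed units. A system is specified by its density of states, a positive measure $W$ on $\R^d$ whose support has more than one point. It may be classical or quantum, and it need not be extensive. Its partition function is
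\[
Z(z)=\int e^{z\cdot x}\,W(dx),
\]
with $z=(-1/T,\mu/T)$ in the example. For real $b$, let $P_b=e^{b\cdot x}W/Z(b)$ be the canonical distribution, $m(b)$ its mean and $\Sigma(b)$ its covariance matrix.

A curvature has to refer to a resolution. For example, $Z=(1+e^{2z})^n(1+\frac12e^z)$ has no zeros in $|\Im z|<\pi/2$ for any $n$. Yet the logarithm of its coefficients is convex at every odd level in the lower half of the spectrum. We therefore count states with a normalized Gaussian $G_\sigma$ of variance $\sigma^2$ in each direction:
\[
\boxed{\;S_\sigma(X)=\ln\int G_\sigma(X-x)\,W(dx)\;}
\]
This is the entropy of the Gaussian ensemble \cite{CH}. Write $H(X)$ for its Hessian and $\lambda_1(X)$ for the largest eigenvalue of $H(X)$. For $d=2$, $\det H\le0$ implies $\lambda_1\ge0$. Differentiation gives
\begin{equation}\label{cov}
\sigma^2I+\sigma^4H(X)=\text{covariance matrix of the normalized measure }G_\sigma(X-x)W(dx).
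\end{equation}

We call $b$ {\em conjugate} to $X$ if $X=m(b)+\sigma^2b$. For a bounded spectrum each $X$ has exactly one conjugate point, the maximizer of $b\cdot X-\ln Z(b)-\sigma^2|b|^2/2$. Put
\[
\varphi(y)=e^{-iy\cdot m(b)}\frac{Z(b+iy)}{Z(b)},\qquad \Gamma=\Sigma(b)+\sigma^2I .
\]
Completing the square shows that $S_\sigma(X+x)-\ln g(x)$ is affine in $x$, where
\begin{equation}\label{g}
g(x)=(2\pi)^{-d}\int\varphi(y)\,e^{-\sigma^2|y|^2/2-ix\cdot y}\,dy .
\end{equation}
Thus $H(X)$ is the Hessian of $\ln g$ at $0$.

\section{Curvature and zeros in earlier work}

The first links between the two diagnostics concern a distribution with two peaks. K.-C.~Lee \cite{Lee} and Chomaz and Gulminelli \cite{CG} derived from it a line of zeros in large systems, and Borrmann et al.\ \cite{BMH} classified transitions of small systems by such lines. Touchette \cite{Touchette} showed that the converse fails, since an affine entropy also produces a line of zeros. Taylor et al.\ \cite{TAP} observed the connection numerically. Rocha and Costa \cite{RC} explained it by truncating the spectrum and expanding the entropy. Biskup et al.\ \cite{BBCKK} located the zeros rigorously, and much more precisely than we can, for models with a Pirogov--Sinai representation. None of these works bounds the zeros of an arbitrary finite system by its curvature.

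The closest general results come from probability. Following Lebowitz, Pittel, Ruelle and Speer \cite{LPRS}, Michelen and Sahasrabudhe \cite{MS} proved that a zero-free strip of half-width $\delta$ makes a distribution of variance $V$ Gaussian up to $O(1/\delta\sqrt V)$ in Kolmogorov distance. They also gave a local version with a logarithmic loss. Eremenko and Fryntov \cite{EF} and Dinh et al.\ \cite{DGTT} extended these theorems. An estimate of the distribution function does not control the second derivative of the logarithm of a density. The local limit theorems of \cite{LPRS,JPSS} use more input, such as zeros in a half-plane or the structure of a particular model.

We use three existing ideas.
\begin{itemize}
\item The first is the reflection argument of \cite{MS,EF}, which shows that $|\varphi|$ decreases on $[0,\delta/2]$. Lemma~\ref{reflect} extends it to a bound on all of $[0,2\delta)$, which is what sharp constants require.
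\item The second is Sendov's theorem \cite{Sendov} that differentiation preserves a zero-free sector of a polynomial with non-negative coefficients. Lemma~\ref{pick}(iii) is its counterpart for measures.
\item The third is the method of band-limited majorants of Beurling and Selberg, developed for the Gaussian in \cite{CLV}. The majorant we need is constructed below.
\end{itemize}
To our knowledge the two theorems of the next section are new.

\section{Every resolved convex intruder forces a zero}

We begin with $d=1$. The benchmark is the ladder with one state at each point of $w\Z$. By Poisson summation, the curvature of its entropy midway between two levels is
\begin{equation}\label{K}
K(\sigma,w)=-\Big(\frac{2\pi}{w}\Big)^2\,
\frac{\sum_{r\in\Z}(-1)^rr^2q^{r^2}}{\sum_{r\in\Z}(-1)^rq^{r^2}},
\qquad q=e^{-2\pi^2\sigma^2/w^2}.
\end{equation}
With $w=\pi/\delta$ we have $q=e^{-2\sigma^2\delta^2}$ and $K=8\delta^2q\,(1+O(q))$.

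\begin{theorem}\label{one}
Let $W$ have bounded support in $\R$, and let $Z\ne0$ for $|\Im z|<\delta$. Put $w=\pi/\delta$.

{\rm(a)} For all $\sigma>0$ and all $E$,
\[
\sigma^2S_\sigma''(E)<\frac{s}{1-e^{-s}}-1<s,\qquad s=\frac{w^2}{4\sigma^2}.
\]

{\rm(b)} For all $\sigma\ge w$ and all $E$,
\[
S_\sigma''(E)<K(\sigma,w).
\]
For each such $\sigma$, the supremum of the left side over all admissible $W$ and $E$ equals $K(\sigma,w)$.
\end{theorem}

So a curvature $\kappa>0$ at a single energy forces a zero with
\begin{equation}\label{zero}
\boxed{\;|\Im z|<\frac{\pi}{2\sigma^2\sqrt\kappa}\;}
\end{equation}
By (b) with $w=\sigma$, a convexity as faint as $\sigma^2\kappa\ge3\cdot10^{-7}$ forces a zero with $|\Im z|<\pi/\sigma$.

The second theorem treats the whole curvature matrix and also locates the real part of the zero. It allows unbounded spectra, so kinetic energy may be included. Norms are Euclidean, and $C,a_0$ denote constants that depend only on $d$.

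\begin{theorem}\label{many}
Let $Z$ be finite on the real ball $|\xi-b|\le\ell$, and put
\[
A=\max_{|\xi|\le\ell}\,[\ln Z(b+\xi)-\ln Z(b)-\xi\cdot m(b)].
\]
Suppose that $Z\neq0$ for $|\Re z-b|<\ell$, $|\Im z|<\delta$, and that
\begin{equation}\label{hyp}
a:=\sigma\delta\ge a_0,\qquad \ell/\delta\ge3+\pi^{-1}\ln(1+a^2A).
\end{equation}
Then at $X=m(b)+\sigma^2b$, for every $v\in\R^d$,
\begin{equation}\label{main}
\big|v\cdot(H+\Gamma^{-1})v\big|\le\frac Ca\,v\cdot\Gamma^{-1}v
+C\,\delta^2a^{2d-2}e^{-2a^2}|v|^2 .
\end{equation}
\end{theorem}

The constants do not depend on the size of the system or on its covariance.

\begin{corollary}\label{cor}
Let the support of $W$ have diameter $\Delta<\infty$. Put $\Lambda=\ln(2+\Delta/\sigma)$, and let $b$ be conjugate to $X$.

{\rm(i)} If $\lambda_1(X)\ge0$, then $Z$ has a zero with
$|\Im z|<C\Lambda^{1/2}/\sigma$ and $|\Re z-b|<C\Lambda^{3/2}/\sigma$.

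{\rm(ii)} If $\sigma^2\lambda_1(X)\ge k>0$, then $Z$ has a zero with
$|\Im z|<C_k/\sigma$ and $|\Re z-b|<C_k\Lambda/\sigma$. Here $C_k$ depends only on $k$ and $d$.

{\rm(iii)} Consider systems of size $N\to\infty$ with $\|\Sigma(b)\|=O(N)$ uniformly in $b$, and with no zeros in a fixed tube $|\Im z|<\delta$. If
$\sigma^2\delta^2\ge(\frac12+\epsilon)\ln N$ for a fixed $\epsilon>0$, then for large $N$ the matrix $H$ is negative definite everywhere, and $\det(-H)\det\Gamma\to1$ uniformly.
\end{corollary}

\begin{proof}
We have $A\le\ell\Delta$ and $\|\Gamma\|\le\sigma^2+\Delta^2\le\sigma^2e^{2\Lambda}$. Whenever Theorem~\ref{many} applies with $C/a\le1/2$, it gives
\[
\sigma^2\lambda_1\le-\tfrac12e^{-2\Lambda}+Ca^{2d}e^{-2a^2}.
\]
The right side is negative if $a$ is a large multiple of $\sqrt\Lambda$. It is less than $k$ if $a$ is a large constant depending on $k$. In both cases take $\delta=a/\sigma$ and let $\ell$ be a large multiple of $\Lambda\delta$. Then (\ref{hyp}) holds, so the region cannot be zero-free. This proves (i) and (ii).

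In (iii), $\ell$ may be arbitrarily large. The last term of (\ref{main}) is at most
$Ca^{2d-2}e^{-2a^2}(a^2+O(N))\,v\cdot\Gamma^{-1}v=o(1)\,v\cdot\Gamma^{-1}v$.
\end{proof}

Section~\ref{sharp} shows that the $\pi/2$ in (\ref{zero}), the exponent $2a^2$ in (\ref{main}), the factor $\Lambda^{1/2}$ in (i), the factor $\Lambda$ in (ii) and the $\frac12$ in (iii) are all optimal.

\section{A zero-free strip controls twice its width}

\begin{lemma}\label{reflect}
Let $f(z)=\int e^{zx}P(dx)$, where $P$ is a probability measure on $\R$ with mean zero. Let $\ell\ge3$. Assume that $\ln f\le A$ on $[-\ell,\ell]$ and that $f\ne0$ for $|\Re z|<\ell$, $|\Im z|<1$. Put $u=\ln|f|$. Then for $|x|\le1$ and $0\le y\le h<1$, with $h>0$,
\begin{equation}\label{refl}
u(x+i(2h-y))-u(x+iy)\le\frac{8A}{\pi(1-h)}\,
\frac{\sin(\pi y/h)}{\sinh(\pi(\ell-2)/h)} .
\end{equation}
\end{lemma}

\begin{proof}
Call the left side $v(x+iy)$ and consider it on the rectangle $|x|\le\ell-1$, $0\le y\le h$. There the second term is harmonic. The first term is subharmonic, whether or not the reflected rectangle contains zeros. Hence $v$ is subharmonic. It vanishes on the top side, and it is non-positive on the bottom side because $|f(x+iy)|\le f(x)$.

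The function $A-u$ is non-negative and harmonic in the unit disc about $x$, and $u(x)\ge0$ by Jensen's inequality. Harnack's inequality gives
\[
v(x+iy)\le A-u(x+iy)\le M:=2A/(1-h).
\]
The functions
\[
\omega_\pm=\frac2\pi\arctan\frac{\sin(\pi y/h)}{\sinh(\pi(\ell-1\mp x)/h)}
\]
are harmonic and non-negative in the rectangle, and they equal $1$ on its right and left sides respectively. By the maximum principle $v\le M(\omega_++\omega_-)$. Now use $\arctan t\le t$.
\end{proof}

For a bounded spectrum the error term disappears. The mean energy then has the form it would have in a gas of two-level systems with gap $w$. We measure energy in units of $w$, so that $\delta=\pi$.

\begin{lemma}\label{pick}
Let $W$ have bounded support in $\R$ with lowest point $E_0$, and let $Z\neq0$ for $|\Im z|<\pi$. Put $m=Z'/Z$.

{\rm(i)} For real $x$ and $0\le y\le\pi$, $\;|Z(x+i(2\pi-y))|\le|Z(x+iy)|$.

{\rm(ii)} There is a finite positive measure $\rho$ on $\R$ such that
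\begin{equation}\label{rep}
m(z)=E_0+\int\frac{\rho(ds)}{1+e^{s-z}},\qquad|\Im z|<\pi .
\end{equation}

{\rm(iii)} For every $t>0$, the partition function of $e^{-tx^2/2}W(dx)$ has no zeros in $|\Im z|<\pi$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{reflect} to the centered and rescaled distribution $P_x$. Since $A=O(\ell)$, the error vanishes as $\ell\to\infty$. So
\[
|Z(x+i(2h-y))|\le|Z(x+iy)|\qquad(0\le y\le h<\pi).
\]
Letting $h\to\pi$ proves (i). Letting $y\to h$ gives $\Im m=-\partial_y\ln|Z|\ge0$ in the upper half of the strip. The inequality is strict, because $m$ is not constant.

Thus $M(\zeta)=m(\ln\zeta)-E_0$ is holomorphic off $(-\infty,0]$, positive on $(0,\infty)$, and maps the upper half-plane into itself. Every such function has the form
\[
c_0+c_1\zeta+\int_{(0,\infty)}\frac{\zeta}{\zeta+\tau}\,\nu(d\tau)
\]
with $c_0,c_1\ge0$ and a positive measure $\nu$ \cite[Theorem 6.2]{SSV}. Here $M(0+)=0$ and $M$ is bounded on $(0,\infty)$. So $c_0=c_1=0$ and $\nu$ is finite. This is (ii).

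Let the real number $\alpha$ lie outside the convex hull of the support. The positive measure $|x-\alpha|W$ has partition function $\pm Z\,(m-\alpha)$. The factor $m-\alpha$ does not vanish on the real axis, where $m$ lies in the convex hull. It does not vanish elsewhere in the strip, since there $\Im m\ne0$. By iteration, $(1-tx^2/2n)^nW$ has the same zero-free strip for large $n$. Hurwitz's theorem gives (iii).
\end{proof}

\section{Equally spaced levels are the extreme case}

We prove the inequalities of Theorem~\ref{one}, again with $w=1$.

\begin{proof}[Proof of (a)]
Let $Z_t(x)=\int e^{xE-tE^2/2}W(dE)$, and put $m=\partial_x\ln Z_t$ and $V=\partial_xm>0$. From $\partial_tZ_t=-\frac12\partial_x^2Z_t$ we get
\[
\partial_tV+m\,\partial_xV=-\tfrac12\partial_x^2V-V^2 .
\]
By Lemma~\ref{pick}(ii) and (iii), $V=\int k(x-s)\rho_t(ds)$ with $k(x)=1/(4\cosh^2(x/2))$ and $\rho_t\ge0$. Since $k''=k(1-6k)\ge-k/2$, we have $-\partial_x^2V\le V/2$.

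Through each point $(x,t)$ passes a curve $\dot x=m(x,t)$. It extends back to $t=0$ because $m$ is smooth and bounded. Along it $\dot V\le V/4-V^2$, that is,
\[
\frac{d}{dt}\frac1V\ge1-\frac1{4V}.
\]
As $1/V>0$ at $t=0$, it follows that $1/V>4(1-e^{-t/4})$.

Take $t=\sigma^{-2}=4s$ and $x=tE$. By (\ref{cov}), $tV=1+\sigma^2S_\sigma''(E)$, which gives the first inequality. The second is equivalent to $(1+s)e^{-s}<1$.
\end{proof}

\begin{proof}[Proof of the inequality in (b)]
Now $\sigma\ge1$. From (\ref{K}), $0<K\le80e^{-2\pi^2\sigma^2}$, so $K\le\varepsilon:=\sigma^2K<3\cdot10^{-7}$. Put
\[
p(y)=(y^2+K)e^{-\sigma^2y^2/2}.
\]
The definition of $K$ says that $\sum_{r\in\Z}(-1)^rp(2\pi r)=0$. By (\ref{g}),
\[
S_\sigma''(E)-K\le\frac{g''(0)-Kg(0)}{g(0)}=-\frac1{2\pi g(0)}\int p\,\varphi\,dy .
\]
It is therefore enough to show that $\int p\varphi>0$.

We first record a property of $p$. With $u=\sigma k$,
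\[
-\sigma p'(k)=u(u^2+\varepsilon-2)e^{-u^2/2},\qquad
p''(k)=(u^4-5u^2+2+\varepsilon(u^2-1))e^{-u^2/2}.
\]
For $k\ge\pi/2$ the first prefactor lies between $0.18u^3$ and $u^3$. For $k\ge\pi$ the second lies between $0.49u^4$ and $u^4$. For $k\ge\pi/2$, the shift $k\to k+2\pi$ multiplies $u$ by at most $5$ and $e^{-u^2/2}$ by at most $e^{-3\pi^2}$. Hence:
\begin{quote}
$(*)$\ \ $-p'$ on $[\pi/2,\infty)$ and $p''$ on $[\pi,\infty)$ are positive, and each drops by more than half under the shift $k\to k+2\pi$.
\end{quote}

{\em Step 1: removing the frequencies above $2\pi$.} Define
\[
B(y)=\sum_{r\ge1}(-1)^{r-1}r\,p(y+2\pi r).
\]
Collecting terms gives $B(y-2\pi)+2B(y)+B(y+2\pi)=p(y)$ for all real $y$. By $(*)$, $B$ is convex on $[-\pi,\infty)$. It tends to zero at infinity, so it is also non-negative and decreasing there.

By P\'olya's criterion \cite[Ch.~XV]{Feller}, $B(|y|)$ is the Fourier transform of a non-negative function. Multiplying that function by $2+2\cos2\pi x\ge0$ shows that the same holds for
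\[
J(y)=B(|y-2\pi|)+2B(|y|)+B(|y+2\pi|)\ge0 .
\]
Consequently $\int J\varphi\ge0$.

Put $D(y)=B(-y)-B(y)$, which is non-negative on $[0,\pi]$. The even function $p-J$ vanishes for $y\ge2\pi$ and equals $D(2\pi-y)$ on $[0,2\pi]$. Therefore
\[
\frac12\int p\varphi\ge\int_0^\pi\big[D(2\pi-y)\Re\varphi(y)+D(y)\Re\varphi(2\pi-y)\big]dy .
\]

{\em Step 2: folding at $\pi$.} On $[0,\pi)$ write $\varphi=e^{-L+i\psi}$ with $\psi$ continuous and $\psi(0)=0$. Lemma~\ref{pick}(i) gives $\Re\varphi(2\pi-y)\ge-e^{-L(y)}$. Also $D(2\pi-y)\le p(y)$, since $J\ge0$. Collecting terms once more,
\[
U(y):=D(2\pi-y)-D(y)=\sum_{r\in\Z}(-1)^rp(y+2\pi r).
\]
The last integrand is at least $e^{-L}[U-D(2\pi-y)(1-\cos\psi)]$. Hence
\begin{equation}\label{fold}
\frac12\int p\varphi\ge\int_0^\pi e^{-L}\big[U-\tfrac12p\,\psi^2\big]dy .
\end{equation}

{\em Step 3: a lower bound for $U$.} On $[\pi/2,\pi]$, $(*)$ gives
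\[
U(y)=\sum_{j\ge0}(-1)^j\int_y^{2\pi-y}-p'(k+2\pi j)\,dk\ge0 .
\]
On $[0,\pi/2]$ consider the even function
\[
T=p-U=\sum_{j\ge1}(-1)^{j-1}[p(2\pi j-y)+p(2\pi j+y)].
\]
We have $T(0)=K$, because $U(0)=0$. By $(*)$,
\[
T''\le p''(2\pi-y)+p''(2\pi+y)\le2u_0^4e^{-u_0^2/2},\qquad u_0=3\pi\sigma/2 .
\]
So $U\ge y^2[e^{-\sigma^2y^2/2}-\varepsilon/2-u_0^4e^{-u_0^2/2}]$. For $\sigma\ge1$,
\[
e^{\pi^2\sigma^2/8}\big(\varepsilon/2+u_0^4e^{-u_0^2/2}\big)
\le40\sigma^2e^{-15\pi^2\sigma^2/8}+(3\pi\sigma/2)^4e^{-\pi^2\sigma^2}<0.03 .
\]
Thus
\begin{equation}\label{U}
U(y)\ge0.97\,y^2e^{-\sigma^2y^2/2}\qquad(0\le y\le\pi/2).
\end{equation}

{\em Step 4: phase against modulus.} Put $\eta=y/2$ and $\tau=\tanh((s-b)/2)$. Integrating (\ref{rep}) from $b$ to $b+iy$ gives $L=\int L_\tau\,d\rho$ and $\psi=\int\psi_\tau\,d\rho$, where
\[
L_\tau=-\tfrac12\ln\big(1-(1-\tau^2)\sin^2\eta\big),\qquad
\psi_\tau=\tau\eta-\arctan(\tau\tan\eta).
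\]
The first is even in $\tau$, the second is odd, and both vanish at $\tau=1$. For $0<\tau<1$ we have $\psi_\tau\le0$, $\partial_\tau L_\tau<0$ and
\[
\frac{\partial_\tau|\psi_\tau|}{\partial_\tau L_\tau}
=\eta\tau-\frac{\cos\eta\,(\sin\eta-\eta\cos\eta)}{\tau\sin^2\eta}.
\]
This expression increases with $\tau$. Its value at $\tau=1$ is
\[
\gamma(y)=\frac{y-\sin y}{1-\cos y}.
\]
Integrating from $\tau$ to $1$ gives $|\psi_\tau|\le\gamma L_\tau$. Moreover $L_\tau$ is a convex function of $\sin^2\eta$ that vanishes at $0$. After integration against $\rho$,
\begin{equation}\label{phase}
|\psi|\le\gamma L,\qquad L(y/2)\le(1-\vartheta(y))L(y),\qquad
\vartheta(y)=1-\frac1{4\cos^2(y/4)} .
\end{equation}

{\em Step 5: the gain at $y/2$ exceeds the loss at $y$.} Let
\[
d\pi_*=\tfrac18\,y^2e^{-\sigma^2y^2/8-(1-\vartheta)L}\,dy\qquad\text{on }[0,\pi).
\]
Drop the range $[\pi/2,\pi]$, substitute $y/2$ for $y$, and use (\ref{U}) and (\ref{phase}). This gives
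\[
\int_0^\pi Ue^{-L}dy\ge0.97\int d\pi_* .
\]
On the other hand $L^2e^{-\vartheta L}\le4/(e\vartheta)^2$, so
\[
\frac12\int_0^\pi p\,\psi^2e^{-L}dy\le
\int\frac{16}{e^2}\Big(\frac{\gamma}{y\vartheta}\Big)^2(y^2+K)e^{-3y^2/8}\,d\pi_* .
\]
The function $\gamma/y=\int_0^1(\sin t\eta/\sin\eta)^2dt$ increases, because $\eta\cot\eta$ decreases. The function $\vartheta$ decreases. Finally $y^2e^{-3y^2/8}$ has its maximum $8/(3e)$ at $y=\sqrt{8/3}$ and decreases afterwards. Evaluation at the endpoints gives these upper bounds:
\[
\begin{array}{c|ccc}
y\in&[0,\,2.4]&[2.4,\,2.8]&[2.8,\,\pi]\\\hline
\gamma/(y\vartheta)&0.654&0.792&1\\
(y^2+K)e^{-3y^2/8}&0.982&0.665&0.415
\end{array}
\]
In each column the last integrand is below $0.91$. So the right side of (\ref{fold}) is at least $0.06\int d\pi_*>0$.
\end{proof}

\section{The full curvature matrix}

\begin{proof}[Proof of Theorem~\ref{many}]
Rescale so that $\delta=1$ and $a=\sigma\ge a_0\ge4$. Put $Q(y)=y\cdot\Gamma y\ge\sigma^2|y|^2$. For a unit vector $\mathbf e$, Lemma~\ref{reflect} applies to
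\[
f(\zeta)=e^{-\zeta\,\mathbf e\cdot m(b)}Z(b+\zeta\mathbf e)/Z(b),
\qquad f(ir)=\varphi(r\mathbf e).
\]
By (\ref{hyp}), $\sinh\pi(\ell-2)\ge11\sigma^2A$.

{\em Step 1: small frequencies.} Divide (\ref{refl}) by $2(h-y)$ and let $y\to h$. For $|x|\le1$ and $0<h\le1/2$ this gives
\[
\partial_yu(x+ih)\le\frac{8A}{h\sinh(\pi(\ell-2)/h)}
\le\frac{8Ah}{\sinh\pi(\ell-2)}\le h .
\]
The middle inequality holds because $t^2/\sinh t$ decreases for $t\ge\pi$.

Hence $F(\zeta)=f'/f+\zeta=\sum_{n\ge1}c_n\zeta^n$ has $\Im F\ge0$ on the upper half of the circle $|\zeta|=1/2$. Its coefficients are real, and $c_1=\mathbf e\cdot\Sigma\mathbf e+1$. We have
\[
2^{-n}c_n=\frac2\pi\int_0^\pi\Im F(e^{it}/2)\sin nt\,dt .
\]
Since $|\sin nt|\le n\sin t$, it follows that $|c_n|\le n2^{n-1}c_1$, as in Rogosinski's bound for typically real functions. Integrating the series, we obtain for $|y|\le1/16$
\begin{equation}\label{small}
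\varphi(y)e^{-\sigma^2|y|^2/2}=e^{-Q/2+R},\qquad
|R|\le4|y|Q\le\min(Q/4,\;4Q^{3/2}/\sigma).
\end{equation}
In particular
\begin{equation}\label{tiny}
|\varphi(y)|\le2e^{-Q(y)/4}\qquad(|y|\le\sigma^{-2}).
\end{equation}

{\em Step 2: frequencies up to almost $2$.} Let $\sigma^{-2}\le|y|\le2-3\sigma^{-2}$. Use (\ref{refl}) in the direction of $y$, at $x=0$ and height $\sigma^{-2}$, with $h=(|y|+\sigma^{-2})/2\le1-\sigma^{-2}$. The right side is at most $1$. Together with (\ref{tiny}) this gives
\begin{equation}\label{mid}
|\varphi(y)|\le e\,|\varphi(\sigma^{-2}y/|y|)|\le6\,e^{-Q(y)/(16\sigma^4)} .
\end{equation}

Fix a smooth function $\chi_0$ with values in $[0,1]$ that equals $0$ on $(-\infty,3]$ and $1$ on $[4,\infty)$. Put $\chi(y)=\chi_0(\sigma^2(2-|y|))$. Inserting $1=\chi+(1-\chi)$ in (\ref{g}) splits $g$ into $g_0+g_1$. We claim that
\begin{equation}\label{L1}
\int(1+Q)\,\big|\chi\varphi\,e^{-\sigma^2|y|^2/2}-e^{-Q/2}\big|\,dy
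\le\frac{C}{\sigma\sqrt{\det\Gamma}} .
\end{equation}
For $|y|\le1/16$, (\ref{small}) bounds the difference by $4\sigma^{-1}Q^{3/2}e^{-Q/4}$. For $|y|>1/16$, (\ref{mid}) bounds it by
\[
6e^{-\sigma^2/512}e^{-Q/(16\sigma^4)}+e^{-\sigma^2/1024}e^{-Q/4}.
\]
The substitution $y\to\Gamma^{-1/2}y$ now proves (\ref{L1}).

Write $\mathcal N=(2\pi)^{-d/2}(\det\Gamma)^{-1/2}$ and $\|v\|^2=v\cdot\Gamma^{-1}v$. Since $|v\cdot y|\le\|v\|\sqrt Q$, (\ref{L1}) yields
\begin{equation}\label{g0}
\frac{g_0(0)}{\mathcal N}=1+O(\sigma^{-1}),\quad
\frac{\partial_vg_0(0)}{\mathcal N}=O(\sigma^{-1}\|v\|),\quad
\frac{\partial_v^2g_0(0)}{\mathcal N}=-\|v\|^2(1+O(\sigma^{-1})).
\end{equation}

{\em Step 3: the remaining frequencies.} Here the trivial bound $|\varphi|\le1$ would lose the factor $\mathcal N$, so we work in real space. We have $g_1=G^{(1)}*P$, where $P$ is the centered canonical distribution and $G^{(1)}$ has Fourier transform $(1-\chi)e^{-\sigma^2|y|^2/2}$. This transform is supported in $|y|\ge2-4\sigma^{-2}$. For multi-indices $|\alpha|\le2$ and $|\alpha'|\le d+1$, integration by parts gives
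\[
|x^{\alpha'}\partial^\alpha G^{(1)}(x)|\le
C\sigma^{2|\alpha'|}\int_{|y|\ge2-4\sigma^{-2}}|y|^{d+3}e^{-\sigma^2|y|^2/2}dy
\le C\sigma^{2|\alpha'|-2}e^{-2\sigma^2}.
\]
Therefore
\[
|\partial^\alpha G^{(1)}(x)|\le C\sigma^{-2}e^{-2\sigma^2}(1+|x|/\sigma^2)^{-d-1}.
\]
Esseen's concentration inequality \cite[Lemma 7.17]{TV} states that $P$ gives every ball of radius $r$ mass at most $Cr^d\int_{|y|\le1/r}|\varphi|\,dy$. By (\ref{tiny}), every cube of side $\sigma^2$ then has mass at most $C\sigma^{2d}\mathcal N$. Summing over a tiling by such cubes, we get
\begin{equation}\label{g1}
|\partial^\alpha g_1(0)|\le C\sigma^{2d-2}e^{-2\sigma^2}\mathcal N\qquad(|\alpha|\le2).
\end{equation}
For large $a_0$, (\ref{g0}) and (\ref{g1}) give $g(0)=\mathcal N(1+O(\sigma^{-1}))\ge\mathcal N/2$. Inserting them in
$v\cdot Hv=\partial_v^2g/g-(\partial_vg/g)^2$ proves (\ref{main}).
\end{proof}

\section{Three spectra show that the bounds are sharp}\label{sharp}

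{\em Two levels.} For $Z=1+e^{wz}$ the nearest zeros are $\pm i\pi/w$, and (\ref{cov}) gives $\sigma^2S_\sigma''(w/2)=s-1$. Theorem~\ref{one}(a) exceeds this value by only $s/(e^s-1)$. Letting $s\to\infty$ shows that $\pi/2$ in (\ref{zero}) cannot be lowered.

{\em Independent spins.} Take $Z=(1+e^z)^n$ with $n$ odd, so that $w=1$ and $\delta=\pi$. The levels lie at $n/2+k$ with $k\in\Z+\frac12$. Normalize the two central weights to $1$. For $0<k\le n/2$, the weight at $k+1$ is the weight at $k$ times
\[
\frac{n/2-k}{n/2+k+1}\ge1-\frac{2(2k+1)}n .
\]
So the weight at every $k$ lies between $1-2k^2/n$ and $1$. For $\sigma\ge1$ and $\sigma^2=o(n)$, the variance in (\ref{cov}) at $E=n/2$ then differs from that of the ladder by $O(\sigma^4/n)$. Hence
\[
S_\sigma''(n/2)=K(\sigma,1)+O(1/n).
\]
Letting $n\to\infty$ proves the last assertion of Theorem~\ref{one}(b). It also shows that the exponent $2a^2$ in (\ref{main}) is optimal.

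For $\sigma^2\delta^2=(\frac12-\epsilon)\ln n$ the curvature is positive when $n$ is large, although no zero approaches the axis. So the factor $\Lambda^{1/2}$ in Corollary~\ref{cor}(i) and the constant $\frac12$ in (iii) are optimal. Products of independent copies give the same conclusions for every $d$.

{\em A truncated Poisson spectrum.} Take $Z=\sum_{k\le n}e^{kz}/k!$ with $n\ge2$, $\sigma=1/4$ and $X=1/2$. The measure in (\ref{cov}) gives equal weight to the levels $0$ and $1$, and weight less than $e^{-15}$ to all others together. So $\sigma^2S_\sigma''(X)>2$. The conjugate point lies in $(-1,0)$. For $|\zeta|\le n/5$,
\[
\Big|e^\zeta-\sum_{k\le n}\frac{\zeta^k}{k!}\Big|\le(e/5)^{n+1}e^{n/5}<e^{-n/5}\le|e^\zeta| .
\]
Every zero of $Z$ therefore has $\Re z>\ln(n/5)$, and the factor $\Lambda$ in Corollary~\ref{cor}(ii) is necessary. Poisson laws also mark the limits of the theorems in \cite{EF}.

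\section{Conclusion}

The curvature of the entropy constrains the zeros of the same finite system. For systems of size $N$ whose conserved quantities range over $O(N)$, such as the Potts lattice gas, the classification of \cite{Gross} takes the following form.
\begin{itemize}
\item {\em Single phase.} With a zero-free tube and normal fluctuations, the entropy is strictly concave once $\sigma\delta$ exceeds $\sqrt{(\frac12+\epsilon)\ln N}$. For $d=2$ its curvature determinant is then positive and asymptotic to $1/\det\Gamma$. At finer resolution, convexity can occur without a transition.
\item {\em Non-positive determinant.} A point with $\lambda_1\ge0$ at a resolution $\sigma\gg(\ln N)^{3/2}$ forces zeros whose distance from the conjugate temperature and chemical potential tends to zero.
\item {\em Macroscopic intruder.} If $\sigma$ is proportional to $N$ and $\sigma^2\lambda_1$ stays above a positive constant, there is a zero within $O(1/N)$ of that point. This is the scale of a first-order transition, and no two-peak form has been assumed.
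\item {\em Extreme case.} For one conserved quantity and $\sigma\delta\ge\pi$, no bounded spectrum with zero-free half-width $\delta$ has a larger curvature than the ladder of spacing $\pi/\delta$.
\end{itemize}

We expect the last statement to hold for $\sigma\delta<\pi$ as well, but in that range we have proved only Theorem~\ref{one}(a). For $d\ge2$ we do not know the best power of $a$ in (\ref{main}). The implications run from convexity to zeros, and by Touchette's example they cannot be reversed.

\end{document}
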